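\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\mub}{\boldsymbol{\mu}}
\newcommand{\zeb}{\boldsymbol{\zeta}}
\newcommand{\phb}{\boldsymbol{\phi}}
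\newcommand{\eop}{\hfill$\Box$\bigskip}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}

\title{Greedy-Like Recovery with Arbitrary Denoisers:\\
Compressed Sensing with Diffusion Priors in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A signal drawn from an arbitrary prior can be recovered from a number of Gaussian measurements proportional to the logarithm of the covering number of the prior. The decoder known to achieve this is posterior sampling, which is intractable in general even when an accurate diffusion model is available. We ask whether the recovery guarantee itself can be attained efficiently, and show that it can, for every prior. The cost is an additive term in the number of measurements that is logarithmic in the signal to noise ratio, and the score network only needs to be accurate in mean square. Following the greedy-like algorithms for the cosparse model, we alternate a gradient step with a near optimal projection. Here near optimality is required only for inputs corrupted by white Gaussian noise. A new gradient step extracts a fresh Gaussian observation of the signal from the same measurements in every iteration. It also gives the sharp constant: a denoiser whose squared error at noise level $\sigma$ is at most $k\sigma^2$ with high probability yields stable recovery from $(1+o(1))k$ measurements. No continuity of the denoiser is assumed, and the ambient dimension is arbitrary.
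\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The low dimensional structure of images was for a long time described by explicit models, such as sparsity in a dictionary or cosparsity under an analysis operator. Today it is more often learned from data and stored in a denoising network. Such a network is trained on signals corrupted by white Gaussian noise, and its training says nothing about other inputs. This paper shows that denoising ability of this limited kind is enough for compressed sensing.

Throughout, an unknown $\x\in\RR^d$ with $\norm{\x}\le R$ is observed through
\begin{equation}
\label{eq:model}
\y=\M\x+\vv e ,
\end{equation}
where $\M\in\RR^{m\times d}$ has independent $N(0,1)$ entries and $\vv e\sim N(0,\nu^2\I)$. The signal, the matrix and the noise are independent. After division by $\sqrt m$, this is the usual model with columns of norm about one and noise of norm about $\nu$. We want to approximate $\x$ when $m\ll d$.

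\subsection{The Projection Approach}

If $\x$ belongs to a union of subspaces, it can be recovered by alternating a gradient step with a projection onto the union \cite{Blumensath11}. This projection is often hard to compute. Giryes, Nam, Elad, Gribonval and Davies \cite{Giryes14} showed, for the cosparse analysis model, that a \emph{near optimal projection} may replace it. Their algorithms treat the projection as a black box, and their guarantees depend on it through a single constant. Related results are known for other models \cite{Hegde15,Oymak18} and for generative networks \cite{Shah18}. In all of them the black box must be accurate on whatever input the iteration produces. A trained network carries no such promise.

\subsection{Learned Priors and Denoisers}

Let $\x$ be drawn from a prior $P$, and let $\mathrm{Cov}_{\eta,\beta}(P)$ be the least number of balls of radius $\eta$ whose union has mass at least $1-\beta$. Extending the work of Bora et al.\ on generative networks \cite{Bora17}, Jalal et al.\ \cite{Jalal21} proved that a sample from the posterior has error $O(\eta+\nu)$ once $m\gtrsim\ln \mathrm{Cov}_{\eta,\beta}(P)$. They also showed that this is optimal for every $P$, up to a factor logarithmic in the signal to noise ratio and constant changes in $\eta$ and $\beta$.

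That result does not bound the running time. Gupta et al.\ \cite{Gupta24} proved that, if one-way functions exist, posterior sampling from linear measurements is intractable in general, even with an accurate diffusion model of $P$. The efficient guarantees that we know require more structure, such as local log-concavity and a good initial estimate \cite{Xun25}. This leaves the following problem.
\begin{quote}
\emph{Given a diffusion model of an arbitrary prior, accurate only in mean square, can the covering number guarantee be attained in polynomial time?}
\end{quote}

An older question concerns the exact number of measurements. Donoho, Johnstone and Montanari \cite{Donoho13}, and Metzler, Maleki and Baraniuk \cite{Metzler16}, predicted that a denoiser with risk $k\sigma^2$ at noise level $\sigma$ permits recovery from about $k$ measurements. This is known for convex regularizers \cite{Amelunxen14,Oymak16}, and for uniformly Lipschitz denoisers when $m$ and $d$ grow proportionally \cite{Berthier20}.

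\subsection{This Work}

We keep the architecture of \cite{Giryes14} and weaken its notion of near optimality. We only ask for maps $\D_\sigma$ such that, for a standard Gaussian vector $\g$,
\[
\norm{\D_\sigma(\x+\sigma\g)-\x}^2\le k\sigma^2+\rho^2
\]
with high probability. Our main contribution is a pursuit that turns any such family into a decoder with error $O(\rho+\nu)$, using logarithmically many calls. It has two consequences.
\begin{itemize}
\item With a diffusion model of inverse polynomial mean square error, $O(\ln \mathrm{Cov}_{\eta,\beta}(P)+\ln(R/(\eta\beta)))$ measurements suffice in polynomial time, for every $P$. This answers the problem above.
\item The predicted count $(1+o(1))k$ is attainable for every measurable denoiser and every $d$, when the risk is measured by a high quantile.
\end{itemize}

The rest of the paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:gauss} gives the Gaussian facts that take the place of a restricted isometry property.
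\item Section~\ref{sec:proj} defines the new near optimal projections and constructs one from a diffusion model.
\item Section~\ref{sec:alg} presents the pursuit, and Section~\ref{sec:guar} its guarantees.
\item Section~\ref{sec:conc} discusses limitations. Three lemmas are proved in the appendices.
\end{itemize}

\section{Notations and Preliminaries}
\label{sec:notation}

\begin{itemize}
\item $\norm{\cdot}$ is the Euclidean norm of a vector or the spectral norm of a matrix. The letter $C$ denotes large absolute constants, which may change from line to line.
\item $\vv P_{\V}$ is the orthogonal projection onto a subspace $\V$, and $\Q_\V=\I-\vv P_\V$.
\item $\g$, with or without indices, is a standard Gaussian vector.
\item $P_s$ is the density of $P*N(0,s^2\I)$, and $\mub_s(\z)=\z+s^2\nabla\ln P_s(\z)$ is the posterior mean at noise level $s$.
\item A \emph{diffusion model} is a measurable estimate $\hat{\vv f}_s(\z)$ of the score $\nabla\ln P_s(\z)$. We put $\hat\mub_s(\z)=\z+s^2\hat{\vv f}_s(\z)$. Its error at $\x$, over a given range of $s$, is
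\begin{equation}
\label{eq:scoreerr}
\mathcal E(\x)=\int \E_\g\norm{\hat{\vv f}_s(\x+s\g)-\nabla\ln P_s(\x+s\g)}^2\,d(s^2).
\end{equation}
The mean of $\mathcal E(\x)$ over $\x\sim P$ is the usual excess score matching loss.
\item Running time counts real arithmetic operations, random draws and calls to the denoiser or network.
\end{itemize}

We use two standard bounds \cite{Davidson01}. A $1$-Lipschitz function of $\g$ exceeds its mean by more than $L$ with probability at most $e^{-L^2/2}$; for $\g\in\RR^n$ one has $\sqrt{n-1}\le\E\norm\g\le\sqrt n$. The singular values of an $n\times T$ standard Gaussian matrix, $n\ge T$, lie within $\sqrt T+L$ of $\sqrt n$, except with probability $2e^{-L^2/2}$.

\section{Adaptive Gaussian Probing and its Properties}
\label{sec:gauss}

The pursuit applies $\M$ to vectors that depend on $\M$. The first lemma, which is the conditioning argument of \cite{Bolthausen14,Bayati11}, describes the randomness that remains.

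\begin{lem}
\label{lem:cond}
Let $\vv G$ be a standard Gaussian matrix. Suppose products $\vv G\vv v$ and $\vv G^*\vv u$ are revealed one at a time, each query depending only on earlier answers and on randomness independent of $\vv G$. Let $\V$ and $\U$ be the spans of the right and left queries so far. Given the history, $\Q_\U\vv G\Q_\V$ is a standard Gaussian map from $\V^\perp$ to $\U^\perp$.
\end{lem}
{\em Proof:} We use induction on the number of queries. The history determines $\vv G-\Q_\U\vv G\Q_\V$. A new right query $\vv v$ therefore reveals only the column of $\Q_\U\vv G\Q_\V$ in the known direction $\Q_\V\vv v$. By rotation invariance, the columns in the orthogonal directions are independent of it. Left queries are treated in the same way. \eop

The next lemma shows that adaptive weights do no harm if the total variance is fixed in advance.

\begin{lem}
\label{lem:sum}
Let $b_1,\g_1,\dots,b_T,\g_T$ be such that each $\g_t$ is standard Gaussian given all the preceding variables, and $\sum_t b_t^2\le p$ for a constant $p$. If $\g'$ is independent of $(\sum_t b_t\g_t,\sum_t b_t^2)$, then
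\[
\sum_t b_t\g_t+\Big(p-\sum_t b_t^2\Big)^{1/2}\g'\sim N(0,p\I).
\]
\end{lem}
{\em Proof:} Fix $\vv u$. Conditioning successively gives
$\E\exp\big(\mathrm i\inn{\vv u}{\sum_t b_t\g_t}+\tfrac12\norm{\vv u}^2\sum_t b_t^2\big)=1$.
After integrating out $\g'$, the characteristic function in question equals this expectation times $e^{-p\norm{\vv u}^2/2}$. \eop

Finally, a short shift cannot turn a rare event into a common one.

\begin{lem}
\label{lem:shift}
If $F$ is measurable with values in $[0,1]$, then $\E F(\g+\vv u)\le e^{\norm{\vv u}^2/2}(\E F(\g))^{1/2}$.
\end{lem}
{\em Proof:} Write the left side as $\E[F(\g)e^{\inn{\vv u}{\g}-\norm{\vv u}^2/2}]$, and apply the Cauchy--Schwarz inequality together with $F^2\le F$. \eop

\section{Near Optimal Projection under Gaussian Noise}
\label{sec:proj}

\begin{defn}
\label{def:proj}
A family of measurable, possibly randomized maps $\D_\sigma:\RR^d\to\RR^d$ is $(k,\rho,\delta)$-near optimal at $\x$ if, for every $\sigma$ under consideration,
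\[
\Pr\left(\norm{\D_\sigma(\x+\sigma\g)-\x}^2>k\sigma^2+\rho^2\right)\le\delta .
\]
\end{defn}

Only the finitely many levels in \eqref{eq:schedule} below will be needed. The maps may behave arbitrarily on a set of inputs of probability $\delta$. We give two examples.

\subsection{Projections onto a Union of Subspaces}

Let $\mathcal A\ni\x$ be a union of $N$ subspaces of dimension at most $q$. Let $\D:\RR^d\to\mathcal A$ be near optimal in the sense of \cite{Giryes14}, that is, $\norm{\z-\D(\z)}^2\le C_\ell\dist(\z,\mathcal A)^2$. Then $\vv h=\D(\x+\sigma\g)-\x$ satisfies
\[
\norm{\vv h}^2\le2\sigma\inn{\g}{\vv h}+(C_\ell-1)\sigma^2\norm\g^2 ,
\]
and $\vv h$ lies in one of $N$ subspaces of dimension at most $q+1$. With $u=\sqrt{2\ln((N+1)/\delta)}$, a union bound gives Definition~\ref{def:proj} with $\rho=0$ and
\[
k=4(\sqrt{q+1}+u)^2+2(C_\ell-1)(\sqrt d+u)^2 .
\]
The two terms of the condition $m\gtrsim k$ correspond to the two hypotheses of \cite{Giryes14}. These are the restricted isometry property and $(C_\ell-1)\sigma_\M^2<C_\ell$, where $\sigma_\M^2\approx d/m$ is the squared norm of the normalized matrix.

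\subsection{Projections from a Diffusion Model}

We now construct $\D_\sigma$ from $\hat\mub$. Combining several nearby noise levels will give an exponential tail bound for any prior. Given $\z$ and a parameter $u\ge1$, put $p=\sigma^{-2}$ and proceed as follows.
\begin{enumerate}
\item Draw $\lceil8u\rceil$ independent uniform times $\tau\in[p/2,p]$.
\item Sample, at these times, one Brownian bridge $\vv Y_\tau$ from $\vv Y_0=0$ to $\vv Y_p=p\z$.
\item Compute the candidates $\hat\mub_{1/\sqrt\tau}(\vv Y_\tau/\tau)$.
\item Return the candidate that is the center of the smallest ball containing more than half of the candidates.
\end{enumerate}

\begin{lem}
\label{lem:diff}
Suppose the ball of radius $\eta$ around $\x$ has $P$-mass at least $e^{-K}$, and the range in \eqref{eq:scoreerr} contains $[\sigma,\sqrt2\sigma]$. For every $k'>0$, the map above is $(k,24\eta,\delta)$-near optimal at $\x$, with
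\[
k=576K+1728u+144k',\qquad \delta=3e^{-u}+\mathcal E(\x)/k'.
\]
\end{lem}

The proof is in \ref{app:diff}. It is a tail version of the known relation between relative entropy and cumulative estimation error \cite{Yang99,Verdu10}. The last step of the construction is the standard metric median; see \cite{Hsu16}.

\section{A New Greedy-Like Algorithm}
\label{sec:alg}

\subsection{Review of the Projected Gradient Iteration}

With a denoiser in place of the projection, iterative hard thresholding reads
\[
\hat\x^{t}=\D_{\sigma_t}\Big(\hat\x^{t-1}+\tfrac1m\M^*(\y-\M\hat\x^{t-1})\Big).
\]
In the first iteration, the argument resembles $\x$ plus white noise. Afterwards $\hat\x^{t-1}$ depends on $\M$, and Definition~\ref{def:proj} no longer applies. Taking fresh rows in each iteration removes the dependence, but multiplies $m$ by the number of iterations. The Onsager correction of message passing \cite{Metzler16} reuses the rows, but its analysis relies on regularity of the denoiser.

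\subsection{Denoising Subspace Pursuit}

Take two disjoint blocks of rows of $\M$, namely $\A$ with $m_1$ rows and $\B$ with $m_2\le m_1$ rows. Denote their measurements by $\y_A$ and $\y_B$. Fix noise levels $\sigma_1>\dots>\sigma_T$ and a parameter $\gamma>0$, and define target precisions
\[
p_0=0,\qquad p_j=(1+\gamma)/\sigma_j^2 .
\]
Let $\W_t=\spn(\hat\x^1,\dots,\hat\x^t)$ and $\W_0=\{0\}$. The method is given in Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Denoising subspace pursuit (DSP)}
\label{alg:main}
\begin{algorithmic}
\REQUIRE $\A,\B,\y_A,\y_B$, the maps $\D_\sigma$, the levels $\sigma_1,\dots,\sigma_T$, and $\gamma$.
\ENSURE An approximation $\hat\x$ of $\x$.
\STATE Set $\tau_0=0$ and $j_0=0$.
\FOR{$t=1,2,\dots$}
\IF{$t=1$}
\STATE Set $a_1=m_1/\norm{\y_A}$ and $\vv s_1=\A^*\y_A/\norm{\y_A}$.
\ELSE
\STATE Let $\vv r$ be the component of $\A\hat\x^{t-1}$ orthogonal to $\y_A$ and $\A\W_{t-2}$.
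\STATE Let $(\hat\lambda,\hat{\vv w})$ minimize $\norm{\B\hat\x^{t-1}-\lambda\y_B-\B\vv w}$ over $\lambda\in\RR$ and $\vv w\in\W_{t-2}$.
\STATE Gradient step: $a_t=m_1\hat\lambda/\norm{\vv r}$ and $\vv s_t=\big(m_1(\hat\x^{t-1}-\hat{\vv w})-\A^*\vv r\big)/\norm{\vv r}$.
\ENDIF
\STATE Set $\tau_t=\tau_{t-1}+a_t^2$ and $j=j_t=\max\{i:p_i\le\tau_t\}$. Abort if $j_t=j_{t-1}$.
\STATE Set $b_i=a_i$ for $i<t$, and $b_t=(p_j-\tau_{t-1})/a_t$.
\STATE With a fresh $\g$, form $\z^t=p_j^{-1}\sum_{i\le t}b_i\vv s_i+\big(\sigma_j^2-p_j^{-2}\sum_{i\le t}b_i^2\big)^{1/2}\g$.
\STATE Projection step: $\hat\x^t=\D_{\sigma_j}(\z^t)$.
\STATE If $j=T$, return $\hat\x=\hat\x^t$. Otherwise abort if $\hat\x^t\in\W_{t-1}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The least squares problems reverse the usual roles: the newest estimate is regressed on the measurements. As a result, $\vv r$ is orthogonal to every vector to which $\A^*$ was applied before, so $\A^*\vv r$ contains fresh randomness. We will see that $\vv s_t$ is $a_t\x$ plus new white noise, up to a short shift. The input $\z^t$ averages these observations and adds noise to reach the level $\sigma_j$.

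Whenever $\z^t$ is formed, $\tau_{t-1}<p_j\le\tau_t$. Hence $\sum_i b_i^2\le\sum_i a_ib_i=p_j$, and the square root is real. The index $j_t$ increases strictly, so there are at most $T$ iterations. Each uses one denoiser call, at most three matrix--vector products, and two least squares problems with fewer than $T$ unknowns.

\section{Algorithm Guarantees}
\label{sec:guar}

We first state the three guarantees, and then derive them from a single theorem about DSP.

\begin{defn}[Problem $\mathcal P$]
We observe \eqref{eq:model}, and know $R$ and $\rho$ such that $\norm\x\le R$ and $0<\nu\le\rho\le R$. The task is to approximate $\x$. For a failure parameter $\beta\in(0,1/2)$ we write
\[
H=\ln\frac{R}{\rho\beta},\qquad T_0=1+\left\lceil2\log_2(R/\rho)\right\rceil .
\]
\end{defn}

The assumption $\nu>0$ loses no generality, since the decoder may add noise to $\y$.

\begin{thm}[Recovery at the denoising threshold]
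\label{thm:sharp}
Consider the problem $\mathcal P$, with $\D_\sigma$ being $(k,\rho,\delta)$-near optimal at $\x$. Let $\epsilon_0\in(0,1]$, $k\ge C\epsilon_0^{-4}H$ and $\delta\le\exp(-C\epsilon_0^{-5}H)$. If
\[
m\ge(1+\epsilon_0)k,
\]
then DSP, with $O(H/\epsilon_0)$ iterations, returns $\hat\x$ satisfying $\norm{\hat\x-\x}\le6\rho/\sqrt{\epsilon_0}$ with probability at least $1-2\beta$.
\end{thm}

\begin{thm}[Recovery with an unreliable denoiser]
\label{thm:robust}
Consider the problem $\mathcal P$, with $\D_\sigma$ being $(k,\rho,\delta)$-near optimal at $\x$. If $m\ge C(k+H)$, then DSP, with at most $T_0$ iterations, returns $\hat\x$ satisfying $\norm{\hat\x-\x}\le2\rho$, except with probability
\[
\beta+\left(12\,T_0^3\,e^{T_0^2/m}\,\delta/\beta\right)^{1/2}.
\]
\end{thm}

\begin{thm}[Recovery with a diffusion model]
\label{thm:diff}
Let $P$ be any probability measure on $\RR^d$. Consider the problem $\mathcal P$ with $\rho=24\eta$, where $\x$ is fixed or random. Let $\mathcal X_K$ be the set of centers of balls of radius $\eta$ with $P$-mass at least $e^{-K}$. Let $\mathcal E=\E\,\mathcal E(\x)$ be the error of a diffusion model of $P$ over $s\in[\eta/\sqrt m,R]$. If
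\begin{equation}
\label{eq:mdiff}
m\ge C\left(K+H+\mathcal E\,(T_0/\beta)^3e^{T_0^2/m}\right),
\end{equation}
then DSP, in polynomial time and with $O(H^2)$ evaluations of the model, returns $\hat\x$ satisfying
\[
\Pr\left(\norm{\hat\x-\x}\le48\eta\right)\ge1-2\beta-\Pr(\x\notin\mathcal X_K).
\]
\end{thm}

\begin{cor}
\label{cor:cover}
In the setting of Theorem~\ref{thm:diff}, let $\x\sim P$ and $\mathcal E\le(\beta/T_0)^3\eta/R$. Then
$m\ge C(\ln\mathrm{Cov}_{\eta/2,\beta}(P)+H)$ measurements give $\norm{\hat\x-\x}\le48\eta$ with probability at least $1-4\beta$.
\end{cor}

None of these measurement bounds depends on $d$. The factor $e^{T_0^2/m}$ is at most $e$ once $m\ge T_0^2$. Theorem~\ref{thm:diff} does not require the score error to be small, because a poorer model is paid for by more measurements. The decoder does not need to know $K$ or $\mathcal E$. We have not optimized the constants.

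\subsection{The General Guarantee}

The following theorem says that DSP can follow any schedule that decreases slightly more slowly than the recursion $\sigma_{j+1}^2=(\text{squared error at level }\sigma_j+\nu^2)/m$.

\begin{thm}
\label{thm:general}
Fix $\x$ and $\nu>0$ in \eqref{eq:model}. Let $\epsilon\in(0,1]$, $\gamma>0$ and $\beta\in(0,1/2)$, and put
\[
L=\sqrt{2\ln(12T/\beta)},\quad\Lambda=\sqrt T+L,\quad\omega=\sqrt{m_1/m_2},\quad
\Xi=6L+(\omega-1)\Lambda+\frac{6\omega\Lambda^2}{\sqrt{m_2}}.
\]
Assume that $m_1\ge m_2\ge100\Lambda^2/\epsilon^2$ and that $\sigma_{j+1}^2\le\sigma_j^2/(1+\epsilon)$ for $1\le j<T$. Let $r_0\ge\norm\x$ and $r_1,\dots,r_T$ satisfy
\begin{align}
\Pr\left(\norm{\D_{\sigma_j}(\x+\sigma_j\g)-\x}>r_j\right)&\le\delta, &&1\le j\le T,\label{eq:radii}\\
(1+\epsilon)(1+\gamma)(r_j^2+\nu^2)&\le m_1\sigma_{j+1}^2, &&0\le j<T.\label{eq:SE}
\end{align}
Then DSP returns $\hat\x$ with $\norm{\hat\x-\x}\le r_T$, except with probability
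\[
\beta+T\sqrt\delta\,\exp\left(\frac{13\,\Xi^2}{\epsilon^2\gamma}\right).
\]
\end{thm}

The proof rests on two lemmas. The first shows that each iteration yields a new observation, and that the total precision is governed by the distance from $\x$ to the span of the earlier estimates.

\begin{lem}
\label{lem:obs}
Under the conditions of Theorem~\ref{thm:general}, in each iteration that is reached one can write
\[
\vv s_t=a_t\x+\g_t+\xib_t,
\]
where $\g_t$ is standard Gaussian given $a_t$ and all earlier iterations. There is an event $\mathcal G$ of probability at least $1-\beta$ on which, in all these iterations,
\begin{equation}
\label{eq:precision}
\norm{\xib_t}\le\Xi\qquad\text{and}\qquad
\tau_t\ge\frac{m_1}{(1+\epsilon)\left(\dist(\x,\W_{t-1})^2+\nu^2\right)} .
\end{equation}
\end{lem}

The second transfers the denoiser's guarantee to the inputs that DSP produces.

\begin{lem}
\label{lem:input}
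Under the same conditions, fix $j$. The probability that $\mathcal G$ holds and $\D_{\sigma_j}$ is called and returns a point farther than $r_j$ from $\x$ is at most $\sqrt\delta\exp(13\,\Xi^2/(\epsilon^2\gamma))$.
\end{lem}

The lemmas are proved in \ref{app:obs} and \ref{app:input}.

\medskip
{\em Proof of Theorem~\ref{thm:general}:}
Outside an event of the stated probability, $\mathcal G$ holds and every call at a level $j$ has error at most $r_j$. It remains to show that the algorithm then does not abort.

By \eqref{eq:precision} and \eqref{eq:SE} with $j=0$, we have $\tau_1\ge p_1$, so $j_1\ge1$. Suppose iteration $t$ produces $\hat\x^t$ at a level $j=j_t<T$. Then $\dist(\x,\W_t)\le r_j$. If $\hat\x^t\in\W_{t-1}$, then $\W_{t-1}=\W_t$, and \eqref{eq:precision} with \eqref{eq:SE} gives $\tau_t\ge p_{j+1}$. This contradicts the definition of $j_t$. Hence iteration $t+1$ is reached, and the same two inequalities give $\tau_{t+1}\ge p_{j+1}$, so $j_{t+1}>j_t$. The algorithm therefore arrives at level $T$. \eop

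\subsection{Guarantees for a General Denoiser}

Both Theorems~\ref{thm:sharp} and \ref{thm:robust} use the schedule
\begin{equation}
\label{eq:schedule}
\sigma_j^2=\frac{2R^2}{k}(1+\epsilon)^{1-j},\qquad T=\min\{j\ge1:\ k\sigma_j^2\le2\rho^2/\epsilon\},
\end{equation}
with $r_0=R$ and $r_j^2=k\sigma_j^2+\rho^2$. Then $T\le2+3\epsilon^{-1}\ln(R/\rho)$ and $r_T^2\le3\rho^2/\epsilon$. Moreover $r_0^2+\nu^2\le k\sigma_1^2$, and for $1\le j<T$,
\[
r_j^2+\nu^2\le k\sigma_j^2+2\rho^2\le(1+\epsilon)k\sigma_j^2=(1+\epsilon)^2k\sigma_{j+1}^2 .
\]
Thus \eqref{eq:SE} holds whenever
\begin{equation}
\label{eq:m1}
m_1\ge(1+\epsilon)^3(1+\gamma)k .
\end{equation}

{\em Proof of Theorem~\ref{thm:sharp}:}
Take $\epsilon=\gamma=\epsilon_0/10$, $m_1=\lceil(1+\epsilon)^4k\rceil$ and $m_2=\lceil\epsilon k\rceil$. Then \eqref{eq:m1} holds and $m_1+m_2\le(1+6\epsilon)k+2\le m$. Since $\Lambda^2=O(H/\epsilon)$, the assumption on $k$ gives $m_2\ge100\Lambda^2/\epsilon^2$. Also $\omega\le2/\sqrt\epsilon$, so $\Xi=O(\Lambda/\sqrt\epsilon)$ and $\Xi^2/(\epsilon^2\gamma)=O(H/\epsilon^5)$. By the assumption on $\delta$, the failure probability in Theorem~\ref{thm:general} is at most $2\beta$. Finally, $r_T^2\le30\rho^2/\epsilon_0$. \eop

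{\em Proof of Theorem~\ref{thm:robust}:}
Take $\epsilon=1$, $\gamma=25000$ and $m_1=m_2=\lfloor m/2\rfloor$. Then $T=T_0$ and $r_T\le2\rho$. For a large $C$, both \eqref{eq:m1} and $m_2\ge100\Lambda^2$ hold. Since $\omega=1$ and $m_2\ge m/3$,
\[
\Xi\le6L+\frac{12(T+L^2)}{\sqrt{m_2}}\le8L+\frac{21T}{\sqrt m},
\qquad\text{so}\qquad
\frac{13\,\Xi^2}{\gamma}\le\frac{L^2}4+\frac{T^2}{2m}.
\]
Substituting $e^{L^2/2}=12T/\beta$ in Theorem~\ref{thm:general} gives the claim. \eop

\subsection{Guarantees for a Diffusion Model}

{\em Proof of Theorem~\ref{thm:diff}:}
Let $C_0\ge1$ be the constant of Theorem~\ref{thm:robust}, and set
\[
k=\frac m{2C_0},\qquad \delta_0=\frac{\beta^3e^{-T_0^2/m}}{12T_0^3},\qquad
u=\ln\frac6{\delta_0},\qquad k'=1+\frac{2\mathcal E}{\delta_0}.
\]
The number $k'$ is used only in the analysis. By \eqref{eq:mdiff} we have $m\ge T_0$, so $u=O(H)$. For a large $C$, \eqref{eq:mdiff} then gives $k\ge576K+1728u+144k'$ and $m\ge C_0(k+H)$. Since $4\le k\le m$, the schedule \eqref{eq:schedule} with $\epsilon=1$ satisfies $[\sigma_j,\sqrt2\sigma_j]\subset[\eta/\sqrt m,R]$.

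By Lemma~\ref{lem:diff}, the maps built from the model are $(k,\rho,\delta(\x))$-near optimal at each $\x\in\mathcal X_K$, where $\delta(\x)=3e^{-u}+\mathcal E(\x)/k'$. Note that $\E\,\delta(\x)\le\delta_0$. Apply Theorem~\ref{thm:robust} given $\x$, and average using Jensen's inequality. The probability that $\x\in\mathcal X_K$ and recovery fails is at most
\[
\beta+\left(12T_0^3e^{T_0^2/m}\delta_0/\beta\right)^{1/2}=2\beta .
\]
The model is evaluated at most $T_0\lceil8u\rceil=O(H^2)$ times. \eop

{\em Proof of Corollary~\ref{cor:cover}:}
Take $N=\mathrm{Cov}_{\eta/2,\beta}(P)$ balls of radius $\eta/2$ that cover mass $1-\beta$. Those of mass below $\beta/N$ have total mass at most $\beta$. Every point of the other balls lies in $\mathcal X_K$ for $K=\ln(N/\beta)$, so $\Pr(\x\notin\mathcal X_K)\le2\beta$. Since $m\ge3T_0$, we have $e^{T_0^2/m}\le e^{T_0/3}\le R/\eta$. The last term in \eqref{eq:mdiff} is therefore at most one, and Theorem~\ref{thm:diff} applies. \eop

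\subsection{Theorem Conditions}

The leading constant in Theorem~\ref{thm:sharp} cannot be reduced. Let $\x$ be an isotropic Gaussian vector in a known subspace of dimension $q$, and let $\D_\sigma$ project onto that subspace. For fixed $\delta$ one may take $k=q+O(\sqrt q)$. If $m\le(1-\epsilon_0)q$, a component of $\x$ of dimension at least $\epsilon_0q$ is independent of $\y$ given $\M$. Every decoder then has error at least of order $\sqrt{\epsilon_0}\norm\x$, however small the noise is.

For fixed $\beta$, the additive term $H$ in Corollary~\ref{cor:cover} is of the same order as the multiplicative gap between the upper and lower bounds of \cite{Jalal21}. Hence DSP is instance-optimal in the same sense as posterior sampling. This does not conflict with \cite{Gupta24}, since DSP does not sample the posterior and our matrix is random.

\subsection{Comparison to Other Works}

Compared with \cite{Jalal21}, Corollary~\ref{cor:cover} replaces posterior sampling by $O(H^2)$ evaluations of an inexact score. Theorem~\ref{thm:diff} also applies to a fixed signal, through the prior mass near it. Compared with \cite{Xun25}, we need neither log-concavity nor an initial estimate. That work, on the other hand, allows general matrices and samples the posterior. Leong and Traonmilin \cite{Leong25} also view diffusion denoisers as approximate projections. They analyze exact scores for particular priors, such as low rank Gaussian mixtures.

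Condition \eqref{eq:SE} is the state evolution of message passing \cite{Donoho13,Metzler16}, with some slack. The rigorous results for non-separable denoisers that we know, both asymptotic \cite{Berthier20} and finite sample \cite{Reeves25}, depend on a Lipschitz constant. Theorem~\ref{thm:general} does not. We make no claim about message passing itself: the predicted threshold is attained by a different algorithm. The use of orthogonalization to extract independent Gaussian observations appears, in an asymptotic setting with Lipschitz maps, in the work of Montanari and Wu \cite{Montanari24}. The new elements here are the exact identities \eqref{eq:exact} and \eqref{eq:telescope}, and their use to control arbitrary events for the denoiser's input.

\section{Discussion and Conclusion}
\label{sec:conc}

We have shown that a projection that is near optimal only under white Gaussian noise supports a greedy-like pursuit, with an asymptotically sharp number of measurements. A diffusion model provides such a projection, so compressed sensing with an arbitrary learned prior takes polynomial time. The results are theoretical, and we have not tested DSP numerically. Several questions remain.
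\begin{itemize}
\item Lemma~\ref{lem:cond} uses rotation invariance. We do not know whether a similar pursuit exists for structured matrices, such as subsampled Fourier transforms with random signs.
\item The signal is independent of $\M$, and the noise is Gaussian. Adversarial noise may steer the iteration toward inputs on which the denoiser fails, and it is not covered here.
\item Theorem~\ref{thm:sharp} assumes a high quantile bound on the denoising error. Under a bound on the mean alone, Theorem~\ref{thm:robust} applies through Markov's inequality, but loses factors that depend on $T_0$ and $\beta$.
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lem:diff}}
\label{app:diff}

When $\z=\x+\sigma\g$, the bridge has the law of $\vv Y_\tau=\tau\x+\vv n_\tau$, where $\vv n$ is a standard Brownian motion. Define
\[
Z_\tau=\int\exp\left(\inn{\x'-\x}{\vv n_\tau}-\tfrac\tau2\norm{\x'-\x}^2\right)dP(\x'),
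\qquad \vv h_\tau=\mub_{1/\sqrt\tau}(\vv Y_\tau/\tau)-\x .
\]
Then $\E Z_\tau=1$. For $\tau>0$, $Z_\tau$ is a smooth function of $(\tau,\vv n_\tau)$ that solves the backward heat equation, and the spatial gradient of its logarithm is $\vv h_\tau$. By It\^o's formula,
\[
Z_p=Z_{p/2}\,e^{I-J/2},\qquad I=\int_{p/2}^p\inn{\vv h_\tau}{d\vv n_\tau},\qquad J=\int_{p/2}^p\norm{\vv h_\tau}^2d\tau .
\]
Hence $\sqrt{Z_p}\,e^{J/8}=\sqrt{Z_{p/2}}\,e^{I/2-J/8}$. The last factor is the terminal value of an exponential supermartingale, so the expectation is at most $\E\sqrt{Z_{p/2}}\le1$. By Markov's inequality, $J\le8u-4\ln Z_p$ except with probability $e^{-u}$.

Let $\vv c$ be the mean of $\x'-\x$ under $P$ conditioned on the ball of radius $\eta$ around $\x$. Restricting the integral to this ball and applying Jensen's inequality gives
\[
\ln Z_p\ge-K+\inn{\vv c}{\vv n_p}-p\eta^2/2 .
\]
Since $\norm{\vv c}\le\eta$, we have $\inn{\vv c}{\vv n_p}\ge-\eta\sqrt{2pu}\ge-p\eta^2/2-u$ except with probability $e^{-u}$. Together these bounds give $J\le4K+12u+4p\eta^2$.

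The substitution $\tau=s^{-2}$ in \eqref{eq:scoreerr} shows that
\[
\E\int_{p/2}^p\norm{(\hat\mub_{1/\sqrt\tau}-\mub_{1/\sqrt\tau})(\vv Y_\tau/\tau)}^2d\tau\le\mathcal E(\x),
\]
so this integral is at most $k'$ except with probability $\mathcal E(\x)/k'$. On paths that satisfy all three bounds, the mean squared error of a candidate, over its uniform time, is at most
\[
\frac4p(J+k')\le(16K+48u+4k')\sigma^2+16\eta^2=:\varrho^2 .
\]
Given such a path, the candidates are independent, and each lies within $2\varr$ of $\x$ with probability at least $3/4$. By Hoeffding's inequality, more than half of them do so, except with probability $e^{-u}$. Any one of these is the center of a ball of radius $4\varrho$ that contains a majority. The selected ball therefore has radius at most $4\varrho$, and it contains a candidate within $2\varrho$ of $\x$. The error is at most $6\varrho$, which proves the lemma. \eop

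\section{Proof of Lemma~\ref{lem:obs}}
\label{app:obs}

{\em Step 1: the noise as an extra coordinate.}
Identify $\RR^d$ with $\RR^d\times\{0\}\subset\RR^{d+1}$, and put $\bar\x=(\x,\nu)$. Append the corresponding entries of $\vv e/\nu$ to $\A$ and $\B$ as a last column. This gives independent standard Gaussian matrices $\bar\A$ and $\bar\B$ with $\y_A=\bar\A\bar\x$ and $\y_B=\bar\B\bar\x$. Define
\[
\V_0=\{0\},\qquad \V_t=\spn(\bar\x)+\W_{t-1},\qquad
\ell_t^2=\dist(\bar\x,\W_{t-1})^2=\dist(\x,\W_{t-1})^2+\nu^2 .
\]
We have $\nu>0$, and the algorithm stops when an estimate adds no new direction. Hence $\dim\V_t=t$ in each iteration that is reached. Let $\vv v_1,\vv v_2,\dots$ be the Gram--Schmidt orthonormalization of $\bar\x,\hat\x^1,\hat\x^2,\dots$. Define $\chi_t>0$ and a unit vector $\vv u_t$ by
\[
\chi_t\vv u_t=\Q_{\U_{t-1}}\bar\A\vv v_t,\qquad \U_{t-1}=\bar\A\V_{t-1}=\spn(\vv u_1,\dots,\vv u_{t-1}).
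\]

In iteration $t$ we reveal $\bar\A\vv v_t$, then $\phb_t=\bar\B\vv v_t$, and then $\bar\A^*\vv u_t$. The formulas in Step 2 show that the algorithm uses nothing else about the matrices. Since $\vv u_t\perp\bar\A\V_{t-1}$,
\begin{equation}
\label{eq:Au}
\bar\A^*\vv u_t=\chi_t\vv v_t+\vv q_t,\qquad \vv q_t\in\V_t^\perp .
\end{equation}
By Lemma~\ref{lem:cond}, given the earlier iterations, the following three variables are independent:
\begin{itemize}
\item $\chi_t$, which is the norm of a standard Gaussian vector of dimension $m_1-t+1$;
\item $\phb_t$, which is standard Gaussian in $\RR^{m_2}$;
\item $\vv q_t$, which is standard Gaussian in $\V_t^\perp$.
\end{itemize}

{\em Step 2: exact identities.}
For $t=1$ we have $\norm{\y_A}=\ell_1\chi_1$, so $a_1=m_1/(\chi_1\ell_1)$. By \eqref{eq:Au}, $\vv s_1$ consists of the first $d$ coordinates of
\begin{equation}
\label{eq:first}
a_1\bar\x+(\chi_1-m_1/\chi_1)\vv v_1+\vv q_1 .
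\end{equation}

Let $t\ge2$. Write $\hat\x^{t-1}=\vv P_{\V_{t-1}}\hat\x^{t-1}+\alpha\vv v_t$, where $\alpha>0$. The vector $\y_A$ and the space $\A\W_{t-2}$ span $\U_{t-1}$, so $\vv r=\alpha\chi_t\vv u_t$. Put
\[
\vv V=[\vv v_1\cdots\vv v_{t-1}],\quad \vv\Phi=[\phb_1\cdots\phb_{t-1}],\quad
\vv S=(\vv\Phi^*\vv\Phi)^{-1/2},\quad \vv f_t=\vv S\vv\Phi^*\phb_t,\quad\zeb=\vv V\vv S\vv f_t .
\]
Given the earlier iterations, $\vv f_t$ is standard Gaussian in $\RR^{t-1}$. The least squares problem for $\B$ minimizes $\norm{\bar\B(\hat\x^{t-1}-\vv v)}$ over $\vv v=\lambda\bar\x+\vv w\in\V_{t-1}$. Its solution is
\[
\hat\lambda\bar\x+\hat{\vv w}=\vv P_{\V_{t-1}}\hat\x^{t-1}+\alpha\zeb ,
\qquad\text{so}\qquad
\hat\x^{t-1}-\hat{\vv w}=\hat\lambda\bar\x+\alpha\vv v_t-\alpha\zeb .
\]
Multiply the last identity by $m_1/\norm{\vv r}=m_1/(\alpha\chi_t)$ and subtract \eqref{eq:Au}. We find that $\vv s_t$ consists of the first $d$ coordinates of
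\begin{equation}
\label{eq:exact}
a_t\bar\x+\Big(\frac{m_1}{\chi_t}-\chi_t\Big)\vv v_t-\frac{m_1}{\chi_t}\vv V\vv S\vv f_t-\vv q_t .
\end{equation}

To evaluate $a_t$, let $\vv h=\Q_{\W_{t-2}}\bar\x$, whose norm is $\ell_{t-1}$. The coefficient of $\bar\x$ in a vector $\vv v\in\V_{t-1}$ is $\inn{\vv v}{\vv h}/\ell_{t-1}^2$. With $\lambda=\inn{\hat\x^{t-1}}{\vv h}/\ell_{t-1}^2$, this gives
\begin{equation}
\label{eq:a}
a_t=\frac{m_1}{\chi_t}(c_t+e_t),\qquad c_t=\frac\lambda\alpha,\qquad e_t=\frac{\inn{\zeb}{\vv h}}{\ell_{t-1}^2}.
\end{equation}
The component of $\hat\x^{t-1}$ orthogonal to $\W_{t-2}$ is $\lambda\vv h+\alpha\vv v_t$, and $\ell_t$ is the distance from $\vv h$ to the line that it spans. Thus $\ell_t^2=\ell_{t-1}^2\alpha^2/(\lambda^2\ell_{t-1}^2+\alpha^2)$, that is, $c_t^2=\ell_t^{-2}-\ell_{t-1}^{-2}$. With $c_1=1/\ell_1$ and $e_1=0$, the first formula in \eqref{eq:a} also holds for $t=1$, and
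\begin{equation}
\label{eq:telescope}
\sum_{i\le t}c_i^2=\ell_t^{-2}.
\end{equation}

{\em Step 3: the Gaussian part.}
For $t\ge2$, let $\vv o$ be the unit vector in the direction of $\vv S\vv V^*\vv h$, which is determined by the earlier iterations. Put $N_t=\inn{\vv f_t}{\vv o}$. Given those iterations, $a_t$ is a function of $(\chi_t,N_t)$, and
\begin{equation}
\label{eq:e}
|e_t|\le\norm{\vv S}\,|N_t|/\ell_{t-1}.
\end{equation}
Introduce independent auxiliary $N(0,1)$ variables $N_t'$ and $N_t''$, and set
\[
\bar\g_t=-\vv V\big(\vv f_t+(N_t'-N_t)\vv o\big)+N_t''\vv v_t-\vv q_t .
\]
Given the earlier iterations and $(\chi_t,N_t)$, the three terms are independent standard Gaussian vectors in $\V_{t-1}$, $\spn(\vv v_t)$ and $\V_t^\perp$. For $t=1$, set $\bar\g_1=N_1''\vv v_1+\vv q_1$.

Let $\g_t$ be the first $d$ coordinates of $\bar\g_t$, and let $\xib_t=\vv s_t-a_t\x-\g_t$. This proves the first assertion of the lemma. By \eqref{eq:exact},
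\begin{equation}
\label{eq:xi}
\norm{\xib_t}\le\Big|\frac{m_1}{\chi_t}-\chi_t\Big|+|N_t''|+|N_t|+|N_t'|+\norm{\I-\frac{m_1}{\chi_t}\vv S}\norm{\vv f_t}.
\end{equation}
For $t=1$, \eqref{eq:first} gives the same bound with only the first two terms.

{\em Step 4: concentration.}
If the algorithm stops early, extend the random sequences up to $t=T$ by independent variables with the same laws. Then $[\phb_1\cdots\phb_T]$ is a standard Gaussian matrix, and $N_2,\dots,N_T$ are independent $N(0,1)$ variables. Let $\mathcal G$ be the event that the singular values of this matrix are within $\Lambda$ of $\sqrt{m_2}$, that $\sum_tN_t^2\le\Lambda^2$, and that for all $t$,
\[
|\chi_t-\sqrt{m_1}|\le L+T/\sqrt{m_1},\qquad |N_t|,|N_t'|,|N_t''|\le L,\qquad\norm{\vv f_t}\le\Lambda .
\]
By the bounds in Section~\ref{sec:notation}, $\mathcal G$ fails with probability at most $(9T+3)e^{-L^2/2}\le\beta$.

Put $\kappa=\Lambda/\sqrt{m_2}\le\epsilon/10$. On $\mathcal G$, both $\chi_t/\sqrt{m_1}$ and the singular values of $\vv\Phi/\sqrt{m_2}$ lie in $[1-\kappa,1+\kappa]$. Hence the eigenvalues of $(m_1/\chi_t)\vv S$ lie in $[\omega(1-3\kappa),\omega(1+3\kappa)]$, and $|m_1/\chi_t-\chi_t|\le3|\chi_t-\sqrt{m_1}|$. Substituting in \eqref{eq:xi},
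\[
\norm{\xib_t}\le6L+3T/\sqrt{m_1}+(\omega-1+3\omega\kappa)\Lambda\le\Xi .
\]
The numbers $\ell_t$ do not increase, so \eqref{eq:e} gives $(\sum_{i\le t}e_i^2)^{1/2}\le\kappa/((1-\kappa)\ell_t)$. By \eqref{eq:a}, \eqref{eq:telescope} and the triangle inequality,
\[
\sqrt{\tau_t}\ge\frac{\sqrt{m_1}}{1+\kappa}\Big(1-\frac{\kappa}{1-\kappa}\Big)\frac1{\ell_t}\ge(1-2\kappa)\frac{\sqrt{m_1}}{\ell_t}.
\]
Since $(1-2\kappa)^2\ge1-\epsilon/2\ge1/(1+\epsilon)$, this proves \eqref{eq:precision}. \eop

\section{Proof of Lemma~\ref{lem:input}}
\label{app:input}

Fix $j$ and write $p=p_j$. Level $j$ is used at most once, and only in the first iteration with $\tau_t\ge p$. We may therefore draw its randomness in advance. This consists of the internal randomness of $\D_{\sigma_j}$ and of two Gaussian vectors $\g'$ and $\g''$, from which the added noise is formed below.

For $t\le T$, define
\[
b_t=a_t\min\left\{1,\ (p-\tau_{t-1})_+/a_t^2\right\},
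\]
with $b_t=0$ if $a_t=0$ or iteration $t$ is not reached. Each $b_t$ is determined by $a_t$ and the earlier iterations, and $\sum_tb_t^2\le\sum_ta_tb_t\le p$. Put
\[
\z^\circ=\x+\frac1p\Big(\sum_tb_t\g_t+\Big(p-\sum_tb_t^2\Big)^{1/2}\g'\Big)+\sqrt{\frac\gamma p}\,\g'',
\qquad \vv\Delta=\frac1p\sum_tb_t\xib_t .
\]
All weights after the first iteration with $\tau_t\ge p$ vanish. Hence the sums in this display do not depend on the randomness of level $j$. By Lemmas~\ref{lem:obs} and \ref{lem:sum}, $\z^\circ$ has exactly the law $N(\x,\sigma_j^2\I)$.

Suppose level $j$ is used in iteration $t$. Then the $b_i$ are the weights in Algorithm~\ref{alg:main}, and $\sum_ia_ib_i=p$. The terms with $\g'$ and $\g''$ have total variance $\sigma_j^2-p^{-2}\sum_ib_i^2$, as the algorithm prescribes. Thus $\z^t=\z^\circ+\vv\Delta$.

We next bound $\vv\Delta$ in this case. The levels increase strictly and $p_{i+1}\ge(1+\epsilon)p_i$. Therefore, for $i<t$,
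\[
b_i^2\le\tau_i<p_{j_i+1}\le p_{j_{i+1}}\le(1+\epsilon)^{-(t-1-i)}p .
\]
Also $b_t^2\le p$ and $1-(1+\epsilon)^{-1/2}\ge\epsilon/4$, so $\sum_i|b_i|\le5\sqrt p/\epsilon$. On $\mathcal G$ it follows that
\begin{equation}
\label{eq:Delta}
\norm{\vv\Delta}\le\frac{5\,\Xi}{\epsilon\sqrt\gamma}\sqrt{\frac\gamma p}.
\end{equation}

Let $F(\z)$ be the probability, over the internal randomness of the denoiser, that $\norm{\D_{\sigma_j}(\z)-\x}>r_j$. Let $\mathcal H$ be the event \eqref{eq:Delta}, which does not depend on the randomness of level $j$. The probability in the lemma is at most $\E[1_{\mathcal H}F(\z^\circ+\vv\Delta)]$. Applying Lemma~\ref{lem:shift} to $\g''$, with all other variables fixed, gives
\[
1_{\mathcal H}\,\E_{\g''}F(\z^\circ+\vv\Delta)\le\exp\Big(\frac{25\,\Xi^2}{2\epsilon^2\gamma}\Big)\big(\E_{\g''}F(\z^\circ)\big)^{1/2}.
\]
Take expectations and use Jensen's inequality. Since $\E F(\z^\circ)\le\delta$ by \eqref{eq:radii}, the lemma follows. \eop

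\end{document}
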